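\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\begin{document}

\title{The Second Law Selects R\'enyi Thermodynamics and Fixes Its Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In quantum thermodynamics based on the R\'enyi entropy of order $\alpha$, the Clausius inequality has been derived to first order near equilibrium, and for noncommuting states only when $\alpha\le2$. We determine its exact range of validity, at any distance from equilibrium, for every finite system with a full-rank thermal state. The inequality must contain an energy-dependent temperature, which is unique when there are three or more distinct levels. For a nontrivial Hamiltonian it holds under all thermal state preserving maps if and only if $\alpha\le2$, or the system is a qubit whose thermal population ratio $k$ obeys $k^{\alpha-1}\le1+\alpha(k-1)$. For $\alpha>2$, three distinct levels allow the entropy to fall without heat exchange, arbitrarily close to equilibrium. Covariant maps restore the inequality for all $\alpha$ and all initial states, provided the final state meets an explicit coherence bound. We also prove a converse: among all functions of concave trace-form entropies and all escort mean energies, the second law admits only the R\'enyi formalism with $0<\alpha\le2$. No additivity is assumed.
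\end{abstract}

\maketitle

\section{Introduction}

The maximum entropy (MaxEnt) principle turns a choice of entropy and mean energy into a theory of equilibrium. For the R\'enyi entropy and the escort mean energy it gives power-law thermal states \cite{Lenzi}. Whether such a theory has a second law is a separate question, which concerns the processes that leave equilibrium intact.

Abe and Rajagopal \cite{AR} derived a Clausius inequality near equilibrium for $0<\alpha\le2$, for maps whose Kraus operators commute with the thermal state. They asked what happens for $\alpha>2$. Misra, Singh, Bera and Rajagopal \cite{Misra} extended the argument to all thermal state preserving maps and obtained the Carnot efficiency for quasistatic cycles. From qubit examples they suggested that the Clausius inequality holds for every $\alpha$. Abe and Thurner \cite{AT} argued that it survives almost any change of entropy, by considering variations directed towards states of lower free energy. Exact entropy balances are known for classical Markov processes with other mean energies \cite{Peng,Morales}.

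In information theory, the parameters for which the $\alpha$-$z$ R\'enyi relative entropies obey data processing are known \cite{Zhang}, and the largest additive monotone extension for $\alpha>2$ was identified recently \cite{Rubboli}. In particular, the traditional R\'enyi relative entropy violates data processing for $\alpha>2$ on some pairs of states. This does not decide the second law for a given system, where the reference state is prescribed and must be preserved. Here we solve that problem for every finite system. We then show that the second law, far from being indifferent to the formalism, singles out both the R\'enyi entropy and its escort energy.

Section \ref{first} fixes the setting. Section \ref{free} identifies the temperature that must enter the Clausius inequality, and Sec.~\ref{carnot} draws the consequences for engines. The main results are the classification of systems in Sec.~\ref{clausius} and the classification of formalisms in Sec.~\ref{universal}. We conclude in Sec.~\ref{summary}. The longer proofs are in the Appendices.

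\section{Thermal states and the first law}
\label{first}

Let $H$ be a Hamiltonian in dimension $d<\infty$, not proportional to the identity, with eigenvectors $\ket i$ and eigenvalues $E_i$. For $\alpha>0$ the entropy and internal energy are
\begin{equation}
S_\alpha(\rho)=\frac{\ln\Tr\rho^\alpha}{1-\alpha},\qquad
U_\alpha(\rho)=\frac{\Tr\rho^\alpha H}{\Tr\rho^\alpha}.
\end{equation}
The von Neumann case $\alpha=1$ is understood as a limit. A \emph{thermal state} at temperature $T>0$ is a full-rank stationary point $\tau$ of $F_\alpha=U_\alpha-TS_\alpha$. Put $U_T=U_\alpha(\tau)$ and
\begin{equation}
\Theta(u)=T+(\alpha-1)(u-U_T).
\end{equation}
Unitary variations give $[\tau,H]=0$, so we write $\tau=\sum_ip_i\proj i$. For $\alpha\neq1$, variations of the $p_i$ show that $p_i^{\alpha-1}\Theta(E_i)$ is independent of $i$. As $\Theta(U_T)=T$, stationarity is equivalent to
\begin{equation}
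\Theta(H)=T\,(\Tr\tau^\alpha)\,\tau^{1-\alpha}.
\label{thermal}
\end{equation}
This is the MaxEnt state of Refs.~\cite{Lenzi,Misra}. Every full-rank state $\sigma$ is thermal at temperature $T$ for the Hamiltonian
\begin{equation}
H_\sigma=T\,(\Tr\sigma^\alpha)\,\sigma^{1-\alpha}/(\alpha-1).
\label{Hsigma}
\end{equation}

A \emph{process} is a transition $\rho\to\rho'=\Upsilon(\rho)$ at fixed $H$, where $\Upsilon$ is a completely positive trace preserving map (a channel) with $\Upsilon(\tau)=\tau$. The first law of Refs.~\cite{AR,Misra} assigns the work $\Tr(\rho^\alpha dH)/\Tr\rho^\alpha$ to a change of $H$. A process therefore involves no work, and the heat absorbed is $Q=U'-U$, where $U=U_\alpha(\rho)$ and $U'=U_\alpha(\rho')$.

\section{Free energy and temperature for nonequilibrium states}
\label{free}

The traditional (Petz) R\'enyi relative entropy is
\begin{equation}
D_\alpha(\rho\|\tau)=\frac{\ln q(\rho)}{\alpha-1},\qquad q(\rho)=\Tr\rho^\alpha\tau^{1-\alpha}.
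\end{equation}
Multiplying Eq.~(\ref{thermal}) by $\rho^\alpha$ and taking the trace shows that $\Theta(U)>0$ and gives an identity of Ref.~\cite{Misra},
\begin{equation}
D_\alpha(\rho\|\tau)=S_\alpha(\tau)-S_\alpha(\rho)+\frac{1}{\alpha-1}\ln\frac{\Theta(U)}{T}.
\label{identity}
\end{equation}
Hence $D_\alpha(\rho'\|\tau)\le D_\alpha(\rho\|\tau)$ is \emph{equivalent} to
\begin{equation}
\Delta S_\alpha\ \ge\ \int_U^{U'}\frac{du}{\Theta(u)}=\frac{Q}{\bar\Theta},
\label{CI}
\end{equation}
where $\bar\Theta$ is the logarithmic mean of $\Theta(U)$ and $\Theta(U')$. We call this the exact Clausius inequality. For $0<\alpha\le2$ it follows at once from Petz's theorem \cite{Petz} that $D_\alpha$ does not increase when one channel acts on both arguments. Formally, $\Theta$ is the temperature of a bath of heat capacity $1/(1-\alpha)$ that has lost the energy $U-U_T$, in line with the finite-bath reading of power-law ensembles \cite{Almeida}.

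Reference \cite{Misra} replaces $\Theta$ by $T$ near equilibrium and concludes that $F_\alpha$ is a monotone. However, $F_\alpha$ is stationary at $\tau$. For states within $\epsilon$ of $\tau$ one thus has $\Delta S_\alpha-Q/T=O(\epsilon^2)$ under any map. The sign is decided at second order, which is also the order of the neglected term $Q/\bar\Theta-Q/T$. That term cannot be dropped (see Appendix \ref{A}).

\smallskip\noindent\textbf{Result 1.} \emph{Let $\alpha\ne1$ and let $H$ have at least three distinct eigenvalues. Let $\theta>0$ be continuous on $(E_{\min},E_{\max})$. If $\Delta S_\alpha\ge\int_U^{U'}du/\theta(u)$ for all processes between full-rank diagonal states, then $\theta=\Theta$. Moreover, every neighborhood of $\tau$ contains such a process in which $F_\alpha$ increases.}
\smallskip

The free energy relevant to the second law is therefore $F_\alpha(\tau)+TD_\alpha(\rho\|\tau)$, rather than $U_\alpha-TS_\alpha$.

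\section{Second law based on the Carnot statement}
\label{carnot}

The Carnot efficiency of Ref.~\cite{Misra} refers to quasistatic cycles and to the excess heat $T\,dS_\alpha$. Equation (\ref{CI}) controls the total heat in cycles of any speed. Let a cycle consist of finitely many strokes of two kinds. A work stroke changes $H$ and applies a unitary to the state. A bath stroke is a process at temperature $T_h$ or $T_c<T_h$, with heat $Q_j$. The work delivered is $\sum_jQ_j$. Work strokes conserve $S_\alpha$, so
\begin{equation}
\sum_jQ_j/\bar\Theta_j\le0
\label{cycle}
\end{equation}
whenever the bath strokes obey Eq.~(\ref{CI}).

Call a bath stroke \emph{direct} if $U'$ lies between $U$ and $U_T$, and let $\alpha\ge1$. A direct stroke has $\bar\Theta\le T$ if $Q>0$ and $\bar\Theta\ge T$ if $Q<0$. In both cases $Q/T\le Q/\bar\Theta$. The total heats drawn from the two baths then satisfy $Q_h/T_h+Q_c/T_c\le0$. Thus \emph{for $\alpha\ge1$, an engine whose bath strokes are direct and obey Eq.~(\ref{CI}) has efficiency at most $1-T_c/T_h$}. This covers all systems for $1\le\alpha\le2$, as well as the cases with $\alpha>2$ found in the next section.

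Some restriction on the strokes is necessary. For $\alpha\ne1$, Result 1 gives a process $\rho\to\rho'$ with $Q>T\Delta S_\alpha$. Return to $\rho$ through the states $\sigma_j=\rho'+(j/N)(\rho-\rho')$, by switching to $H_{\sigma_j}$ and replacing the state with $\sigma_j$, and finally switch back to $H$. By stationarity, step $j$ absorbs the heat $T[S_\alpha(\sigma_j)-S_\alpha(\sigma_{j-1})]+O(N^{-2})$. As $N\to\infty$ this cycle delivers the escort work $Q-T\Delta S_\alpha>0$ at a single temperature $T$. For unrestricted cycles, the Carnot statement must therefore be replaced by Eq.~(\ref{cycle}).

\section{Second law based on the Clausius inequality}
\label{clausius}

We now turn to $\alpha>2$. The sandwiched relative entropy obeys data processing there, but Eq.~(\ref{identity}) ties the entropy and heat to the traditional one. The complete answer is as follows (see Appendices \ref{B} and \ref{C}).

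\smallskip\noindent\textbf{Result 2.} \emph{Fix $H$ and $\tau$. Inequality (\ref{CI}) holds for all processes if and only if either $\alpha\le2$, or $d=2$ and}
\begin{equation}
k^{\alpha-1}\le1+\alpha(k-1),\qquad k=p_{\max}/p_{\min}.
\label{threshold}
\end{equation}
\emph{For $\alpha>2$ and $d\ge3$ it is violated by a dephasing whose Kraus operators commute with $H$.}
\smallskip

The last statement concerns the class of maps in Ref.~\cite{AR} and answers the question raised there. By Eq.~(\ref{Hsigma}), Result 2 also determines, for every full-rank nonuniform $\tau$, the orders for which $D_\alpha(\cdot\|\tau)$ is monotone under all $\tau$-preserving channels. In this form it applies to ordinary Gibbs-preserving maps.

The difference of the two sides of Eq.~(\ref{threshold}) is convex in $\alpha$, and the inequality is strict at $\alpha=0$ and $\alpha=2$. Every qubit thus obeys the exact Clausius inequality up to an order $\alpha_*(k)$ \emph{strictly greater than} $2$. One has $\alpha_*(2)=3$, while $\alpha_*\to\infty$ as $k\to1$ and $\alpha_*\to2$ as $k\to\infty$. The qubit with $p_{\max}=0.7$ examined in Ref.~\cite{Misra} has $5/2<\alpha_*<3$.

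One might hope to save the inequality for larger systems by staying near equilibrium, or by choosing another temperature. Neither helps (see Appendix \ref{C}).

\smallskip\noindent\textbf{Result 3.} \emph{Let $\alpha>2$ and let $H$ have at least three distinct eigenvalues. Every neighborhood of $\tau$ contains a process with $Q=0$ and $\Delta S_\alpha<0$.}
\smallskip

The map responsible creates coherence between energy levels. This suggests restricting to \emph{covariant} channels, those that commute with $X\mapsto\tau^{it}X\tau^{-it}$ for all real $t$. They include the maps of Ref.~\cite{AR} and relaxation by jumps between levels. For a Gibbs state they include all thermal operations. Covariance is known to restore monotonicity of the sandwiched relative entropy for $\alpha<1/2$ \cite{Watanabe}. The dephasing in Result 2 is covariant, so no unconditional analogue holds here. A condition on the final state alone is nevertheless enough (see Appendix \ref{D}).

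\smallskip\noindent\textbf{Result 4.} \emph{Let $\alpha>2$, $\gamma=\alpha/2-1$ and $W=\Theta(H)\propto\tau^{1-\alpha}$. Inequality (\ref{CI}) holds for every covariant process, from any initial state, whose final state $\sigma$ has full rank and obeys}
\begin{equation}
\|\sigma^{\gamma}W\sigma^{-\gamma}-\sigma^{-\gamma}W\sigma^{\gamma}\|_2\le\lambda_{\min}(W).
\label{weak}
\end{equation}

Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The left side vanishes if $[\sigma,H]=0$. The condition therefore holds in a neighborhood of every full-rank incoherent state, however far from equilibrium, and this neighborhood does not depend on the channel. Moreover, the left side is independent of $T$, whereas $\lambda_{\min}(W)\ge T-(\alpha-1)(E_{\max}-E_{\min})$. Any given full-rank $\sigma$ thus qualifies at high enough temperature.

The suggestion of Ref.~\cite{Misra} that a Clausius inequality holds near equilibrium for all $\alpha$ is thereby settled: (i) it is true, in the form (\ref{CI}), for covariant maps, and (ii) it is false, with any temperature, for general maps.

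\section{Universality of the second law}
\label{universal}

So far the R\'enyi formalism was assumed. Consider instead, on full-rank states,
\begin{equation}
S(\rho)=G\big(\Tr\,g(\rho)\big),\qquad U(\rho)=\frac{\Tr\,\phi(\rho)H}{\Tr\,\phi(\rho)}.
\label{general}
\end{equation}
Here $G$, $g$ and $\phi$ are continuously differentiable, $G'>0$, $g$ is strictly concave on $(0,1)$, $\phi'>0$ on $(0,1)$, and $\phi(0^+)=0$. This class contains the von Neumann, R\'enyi, Tsallis, Sharma--Mittal and Kaniadakis entropies, each with the ordinary or any escort mean energy. Thermal states are again the full-rank stationary points of $U-TS$ with $T>0$.

We impose only a weak form of the second law, which follows from a Clausius inequality with any temperature:
\begin{equation}
Q=0\quad\Longrightarrow\quad\Delta S\ge0.
\label{zero}
\end{equation}
It already determines the theory (see Appendix \ref{E}).

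\smallskip\noindent\textbf{Result 5.} \emph{Fix any $d\ge5$. Condition (\ref{zero}) holds for all Hamiltonians, thermal states and processes if and only if, for some $0<\alpha\le2$, $U=U_\alpha$ and $S$ is a strictly increasing function of $S_\alpha$.}
\smallskip

The power-law escort mean, usually a postulate, is thus forced, and its exponent must equal the order of the entropy. With the ordinary mean energy, only functions of the von Neumann entropy survive. The robustness found in Ref.~\cite{AT} therefore does not extend to all maps that preserve equilibrium. If one further demands that $U_\alpha-TS_\alpha$ be a monotone, Result 1 leaves only $\alpha=1$.

The closest characterizations known to us are those of Lyapunov functions of Markov chains \cite{Gorban} and of the quantum free energy \cite{Wilming}. Both assume additivity for composite systems. Result 5 concerns a single system and needs no composition rule.

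\section{Summary and outlook}
\label{summary}

We have found necessary and sufficient conditions for the Clausius inequality of R\'enyi thermodynamics, without any expansion about equilibrium. The temperature in it must be $\Theta$. The largest admissible order is $2$ for $d\ge3$, and is given by Eq.~(\ref{threshold}) for qubits. Under covariant maps with weakly coherent outputs there is no restriction on the order. Conversely, within the class (\ref{general}), the second law leads back to the R\'enyi formalism with $\alpha\le2$.

We have assumed finite dimension and full-rank thermal states, which excludes the low-temperature cutoff that occurs for $\alpha<1$. Condition (\ref{weak}) is only claimed to be sufficient. The exact region of validity under covariant maps remains open.

\appendix

\section{The temperature in the Clausius inequality is unique}
\label{A}

We use channels of the type introduced by Faist, Oppenheim and Renner \cite{Faist}. For a state $\omega$ with $p_i\omega\le\tau$,
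\begin{equation}
\Upsilon_{i,\omega}(X)=X_{ii}\,\omega+(\Tr X-X_{ii})\,\frac{\tau-p_i\omega}{1-p_i}
\label{FOR}
\end{equation}
is a measure-and-prepare channel that preserves $\tau$.

To prove Result 1, let $i$ be a lowest or a highest level, and let $\rho'=(1-\epsilon)\tau+\epsilon\proj i$ with $0\le\epsilon<1$. Choose $j,l\neq i$ with $E_j\ne E_l$, and put $\rho_s=\rho'+s(\proj j-\proj l)$. For small $s$ of either sign, the channel (\ref{FOR}) with $\omega=\proj i$ maps $\rho_s$ to $\rho'$.

Let a dot denote $d/ds$ at $s=0$. Since $\rho'_{jj}/p_j=\rho'_{ll}/p_l$, we have $\dot q=0$, and Eq.~(\ref{identity}) gives $\dot U_\alpha=\Theta(U')\dot S_\alpha$. Also $\dot S_\alpha\neq0$, because $\rho'_{jj}\ne\rho'_{ll}$. Hence
\begin{equation}
\Delta S_\alpha-\int_U^{U'}\frac{du}{\theta(u)}
=-s\dot S_\alpha\Big[1-\frac{\Theta(U')}{\theta(U')}\Big]+o(s).
\end{equation}
This takes negative values unless $\theta(U')=\Theta(U')$. By continuity, $U'$ covers $(E_{\min},E_{\max})$ as $\epsilon$ and $i$ vary, so $\theta=\Theta$. Finally,
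\[
\Tr\,\rho'^\alpha(H-U_T)=(E_i-U_T)\big[(\rho'_{ii})^\alpha-(1-\epsilon)^\alpha p_i^\alpha\big]
\]
is nonzero for every $\epsilon>0$. Thus $\Theta(U')\ne T$, and the choice $\theta=T$ fails arbitrarily near $\tau$.

\section{Clausius inequality for qubits}
\label{B}

Let $d=2$, $\alpha>2$ and $n=\alpha-1$. We show that $q$ is nonincreasing in all processes exactly when Eq.~(\ref{threshold}) holds.

\emph{Coordinates.} Write $\tau=(1+m\sigma_z)/2$ with $0<m<1$, so that $k=p_0/p_1=(1+m)/(1-m)$. Let the Bloch vector of $\rho$ have length $r$ and third component $z$. Let $a$ be the least number with $\rho\le a\tau$, and $b$ the greatest with $\rho\ge b\tau$. These monotones are known to govern qubit conversions \cite{BG}. We need only the evident fact that a process cannot raise $a$ or lower $b$. They are the roots of $\det(\rho-t\tau)=0$, so
\begin{equation}
ab=\frac{1-r^2}{1-m^2},\qquad a+b=\frac{2(1-mz)}{1-m^2}.
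\label{ab}
\end{equation}
They are also the eigenvalues of $\tau^{-1/2}\rho\tau^{-1/2}$. Hence $\Tr\rho=1$ reads $wa+(1-w)b=1$ with $w\in[p_1,p_0]$, and the attainable pairs form the triangle
\begin{equation}
b\ge0,\qquad p_1a+p_0b\le1\le p_0a+p_1b.
\label{triangle}
\end{equation}

Put $A=(1+r)^\alpha+(1-r)^\alpha$, $B=(1+r)^\alpha-(1-r)^\alpha$, $C=B/r$ and $\kappa=(k^n-1)/(k^n+1)$. Since $\tau^{1-\alpha}\propto1-\kappa\sigma_z$, $q$ is a positive constant times $A-\kappa zC$. This is a $C^1$ function of $(r^2,z)$, and hence of $(a,b)$. From Eq.~(\ref{ab}), with a common positive factor,
\begin{equation}
\partial_aq\propto1-bs,\quad \partial_bq\propto1-as,\quad
s=\frac{m(A'-\kappa zC')}{\kappa B}.
\label{partials}
\end{equation}
The triangle is convex, so $q$ is a monotone if $1/a\le s\le1/b$ throughout. By continuity of the derivatives, we may assume $r\notin\{0,m,1\}$.

\emph{Reduction to diagonal states.} By Eq.~(\ref{ab}), the condition $1/a\le s\le1/b$ is equivalent to
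\[
s>0,\qquad(1-r^2)s+(1-m^2)/s\le2(1-mz).
\]
At fixed $r$ this defines a convex set of pairs $(s,z)$, and $s$ is affine in $z$. It therefore suffices to check $z=\pm r$.

For such a state put $y=\rho_{00}/\rho_{11}=(1+z)/(1-z)$. The functions $A'$, $B$ and $C'$ are odd, so they may all be evaluated at $z$ in place of $r$. Using $zC'=B'-B/z$, we get $s=m/z+m(A'-\kappa B')/(\kappa B)$. With the notation $[x,y]_n=(x^n-y^n)/(x-y)$, this becomes
\begin{align}
s&=\frac{y+1}{k+1}\cdot\frac{k-1+(y-k)M}{y-1},\label{sM}\\
M&=\frac{\alpha\,[y,k]_n}{[1,k]_n\,[y,1]_\alpha}.
\end{align}
Setting $M=1$ in Eq.~(\ref{sM}) gives $p_1/\rho_{11}$, and setting $M=1/y$ gives $p_0/\rho_{00}$. These are $1/a$ and $1/b$ in some order. We must therefore show that $M$ lies between $1$ and $1/y$.

\emph{Sufficiency.} Equation (\ref{threshold}) reads $[1,k]_n\le\alpha$. Since $[1,k]_n$ increases from $n$ to $\infty$ for $k\geq1$, this means $k\le k_*$, where $[1,k_*]_n=\alpha$. We have
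\[
\ln[y,k]_n=\tfrac{n-1}{2}\ln(yk)+L(\ln y-\ln k),
\]
with $L(u)=\ln[\sinh(nu/2)/\sinh(u/2)]$. The function $L$ is convex, because $4L''=\sinh^{-2}(u/2)-n^2\sinh^{-2}(nu/2)\ge0$. Now
\[
\frac{\partial\ln M}{\partial\ln k}=L'(-\ln k)-L'(\ln y-\ln k).
\]
So $M$ is nonincreasing in $k$ for $y>1$ and nondecreasing for $y<1$. It remains to show that $M|_{k=1}\le1$ and $M|_{k=k_*}\ge1/y$ for $y>1$, with both inequalities reversed for $y<1$.

The first claim follows from $M|_{k=1}=\int_1^yx^{n-1}dx\big/\int_1^yx^ndx$. At $k=k_*$, the quantity $yM-1$ has the sign of $J(y)=y[y,k]_n-[y,1]_\alpha$, and
\[
(y-1)(y-k)J=(k-1)y^\alpha-k^ny^2+(k^n+1)y-k.
\]
The right side has a positive third derivative for $y>0$. It thus has at most three positive zeros, counted with multiplicity, and $J$ has at most one. Since $J(1)=0$ and $J(0^+)=-1$, $J$ has the sign of $y-1$. This is the second claim.

\emph{Necessity.} The state $\proj0$ has $(a,b)=(1/p_0,0)$. Letting $y\to\infty$ in Eq.~(\ref{sM}) gives
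\[
as=\big(k-1+\alpha/[1,k]_n\big)/k
\]
at this point. If Eq.~(\ref{threshold}) fails, then $as<1$ and $\partial_bq>0$. For small $b>0$ the pair $(1/p_0,b)$ lies in the triangle (\ref{triangle}). A corresponding state $\omega$ has $p_0\omega\le\tau$ and $q(\omega)>q(\proj0)$. The channel $\Upsilon_{0,\omega}$ maps $\proj0$ to $\omega$, in violation of Eq.~(\ref{CI}).

\section{Violations for $\alpha>2$ and $d\ge3$}
\label{C}

Let $f(x)=x^\alpha$, with divided differences $f^{[1]}$ and $f^{[2]}$. For $\alpha>2$, $f^{[2]}$ is continuous on $[0,\infty)^3$. In an eigenbasis of $\sigma>0$, with eigenvalues $x_i$, the Daleckii--Krein expansion \cite{Bhatia} is
\begin{align}
f(\sigma+\epsilon X)_{il}={}&f(x_i)\delta_{il}+\epsilon f^{[1]}(x_i,x_l)X_{il}\nonumber\\
&+\epsilon^2\sum_jf^{[2]}(x_i,x_j,x_l)X_{ij}X_{jl}+O(\epsilon^3).
\label{DK}
\end{align}

\emph{Dephasing.} Choose three eigenvectors $\ket0,\ket1,\ket2$ with $p_0\neq p_1$. Put $\ket\pm=(\ket0\pm\ket1)/\sqrt2$ and $W=\tau^{1-\alpha}$, so that $W_{+-}$ is real and nonzero. For real $t$ and small $\delta>0$, let
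\begin{align*}
\sigma&=\delta I+(1-d\delta)\proj+,\\
X&=\big(t\ket++\ket-\big)\bra2+\text{h.c.}
\end{align*}
The dephasing with Kraus operators $\proj2$ and $I-\proj2$ preserves $\tau$ and maps $\sigma+\epsilon X$ to $\sigma$. Since $W_{2\pm}=0$, Eq.~(\ref{DK}) gives $q(\sigma+\epsilon X)=q(\sigma)+\epsilon^2c(\delta,t)+O(\epsilon^3)$. Using $f^{[2]}(1,1,0)=\alpha-1$, $f^{[2]}(1,0,0)=1$ and $f^{[2]}(0,0,0)=0$, we find
\[
\lim_{\delta\to0}c(\delta,t)=\big[(\alpha-1)W_{++}+W_{22}\big]t^2+2W_{+-}t.
\]
Choose $t$ to make this negative, then $\delta$ small, and then $\epsilon$ small. The dephasing increases $q$. With Petz's theorem and Appendix \ref{B}, this proves Result 2.

\emph{Entropy loss without heat.} For traceless Hermitian $X$, apply Eq.~(\ref{DK}) at $\tau$ and symmetrize in $i,j$. This gives the known quadratic form \cite{PH}
\begin{align*}
D_\alpha(\tau+\epsilon X\|\tau)&=\tfrac{\alpha}{2}\epsilon^2\,\mathcal I_\alpha(X)+O(\epsilon^3),\\
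\mathcal I_\alpha(X)&=\sum_{ij}c^{(\alpha)}_{ij}|X_{ij}|^2,\\
c^{(\alpha)}_{ij}&=\frac{\sinh(\alpha w)\,\sinh[(\alpha-1)w]}{\alpha(\alpha-1)\sqrt{p_ip_j}\,\sinh^2w},
\end{align*}
where $w=\frac12\ln(p_i/p_j)$. If $p_i=p_j$, then $c^{(\alpha)}_{ij}=1/p_i$. Otherwise $c^{(\alpha)}_{ij}$ increases strictly with $\alpha>1$, since $\sinh(x)/x$ increases for $x>0$. Also, $\mathcal I_2(X)=\Tr X^2\tau^{-1}$.

Let $p_0>p_1>p_2$ be three eigenvalues of $\tau$. Choose a unit vector $\ket\chi$ in the span of $\ket0$ and $\ket2$ with $\bra\chi\tau^{-1}\ket\chi=1/p_1$, and put
\[
\ket\psi=\sqrt{1-\delta}\,\ket1+\sqrt\delta\,\ket\chi,\qquad\omega=\proj\psi.
\]
Then $\bra\psi\tau^{-1}\ket\psi=1/p_1$, which implies $p_1\omega\le\tau$. The channel $\Upsilon_{1,\omega}$ maps
\[
X_s=\proj1-\tau+s\big(\proj0-\proj2\big)
\]
to $Y=\omega-\tau$ for every $s$. At $s=0$ it is a reverse test in the sense of Matsumoto \cite{Matsumoto}, arranged to preserve $\tau$. Directly,
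\begin{align*}
\mathcal I_\alpha(X_s)&=1/p_1-1+s^2(1/p_0+1/p_2),\\
\mathcal I_\alpha(Y)&\ge\mathcal I_2(Y)+c_0\delta(1-\delta)=1/p_1-1+c_0\delta(1-\delta),
\end{align*}
where $c_0=2\min_{j=0,2}\big(c^{(\alpha)}_{1j}-c^{(2)}_{1j}\big)>0$.

It remains to cancel the heat. The function
\[
h(\epsilon,s)=\big[U_\alpha(\tau+\epsilon X_s)-U_\alpha(\tau+\epsilon Y)\big]/\epsilon
\]
extends smoothly to $\epsilon=0$. Since $dU_\alpha=T\,dS_\alpha$ at $\tau$, $h(0,s)$ is a nonzero multiple of $\Tr\,\tau^{\alpha-1}(X_s-Y)$. It has a simple zero at
\[
s_0=\delta\,\frac{\bra\chi\tau^{\alpha-1}\ket\chi-p_1^{\alpha-1}}{p_0^{\alpha-1}-p_2^{\alpha-1}}.
\]
As $s_0^2=O(\delta^2)$, we can fix $\delta>0$ with $\mathcal I_\alpha(Y)>\mathcal I_\alpha(X_{s_0})$. The implicit function theorem gives $s(\epsilon)\to s_0$ with $h(\epsilon,s(\epsilon))=0$. For all small $\epsilon>0$, the process $\tau+\epsilon X_{s(\epsilon)}\to\tau+\epsilon Y$ has exactly $Q=0$ and increases $D_\alpha$. By Eq.~(\ref{identity}) it lowers $S_\alpha$, which proves Result 3.

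\section{Clausius inequality for covariant maps}
\label{D}

We write the decrease of $q$ as a sum of quadratic forms, whose positivity depends only on the final state.

The Choi matrix of a covariant channel commutes with $\tau^{it}\otimes\tau^{-it}$ in the energy basis. A common eigenbasis yields Kraus operators with $\tau K_j=\lambda_jK_j\tau$ and $\lambda_j>0$. The condition $\Upsilon(\tau)=\tau$ becomes $\sum_j\lambda_j^{-1}K_jK_j^\dagger=I$. Define
\[
V=\sum_j\lambda_j^{-1/2}K_j^\dagger\otimes\ket j,\qquad
R=\rho\otimes\sum_j\lambda_j\proj j.
\]
Then $V^\dagger V=I$ and $V^\dagger RV=\sigma$. Since $W\propto\tau^{1-\alpha}$, we have $WK_j=\lambda_j^{1-\alpha}K_jW$, and so
\[
\Tr\,WV^\dagger R^\alpha V=\sum_j\lambda_j^{\alpha-1}\Tr\,WK_j\rho^\alpha K_j^\dagger=\Tr\,W\rho^\alpha.
\]

Use eigenbases of $\sigma$ and $R$, with eigenvalues $x_i>0$ and $\mu_l\ge0$. Newton's interpolation formula for $f(x)=x^\alpha$ is
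\begin{align*}
f(\mu_l)={}&f(x_i)+f^{[1]}(x_i,x_j)(\mu_l-x_i)\\
&+f^{[2]}(x_i,x_j,\mu_l)(\mu_l-x_i)(\mu_l-x_j).
\end{align*}
Multiply by $W_{ji}\bar V_{li}V_{lj}$ and sum over all indices. The middle term vanishes, because $V^\dagger V=I$ and $V^\dagger RV=\sigma$. With $B_{li}=(\mu_l-x_i)V_{li}$ we obtain
\begin{equation}
\Tr\,W(\rho^\alpha-\sigma^\alpha)=\sum_{l,i,j}W_{ji}f^{[2]}(x_i,x_j,\mu_l)\bar B_{li}B_{lj}.
\label{gap}
\end{equation}
It suffices to show that the matrix $[W_{ij}f^{[2]}(x_i,x_j,\mu)]$ is positive semidefinite for each $\mu\ge0$.

The number $f^{[2]}(x_i,x_j,\mu)$ is the average, over $u$ between $x_i$ and $x_j$, of
\[
h(u)=\alpha(\alpha-1)\int_0^1t\,[tu+(1-t)\mu]^{\alpha-2}dt.
\]
The function $h$ is positive and increasing, and $h(u)/u^{2\gamma}$ is nonincreasing. Hence
\[
N_{ij}=f^{[2]}(x_i,x_j,\mu)\big/\sqrt{h(x_i)h(x_j)}
\]
lies between $(x_i/x_j)^\gamma$ and $(x_j/x_i)^\gamma$. So does $1$, and therefore
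\[
|N_{ij}-1|\le\big|(x_i/x_j)^\gamma-(x_j/x_i)^\gamma\big|.
\]
It follows that the Hilbert--Schmidt norm of $[(N_{ij}-1)W_{ij}]$, and hence its operator norm, is at most the left side of Eq.~(\ref{weak}). That condition gives $[N_{ij}W_{ij}]\ge0$. Multiplying on both sides by $\mathrm{diag}\sqrt{h(x_i)}$ proves the required positivity. Thus $q(\sigma)\le q(\rho)$, which is Result 4.

\section{The second law implies the R\'enyi formalism}
\label{E}

If $U=U_\alpha$ and $S$ is a function of $S_\alpha$ with positive derivative, the thermal states are those of Sec.~\ref{first}, with relabeled temperatures. For $\alpha\le2$, Eq.~(\ref{zero}) then follows from Eq.~(\ref{CI}). For $\alpha>2$ it fails, by Result 3 and Eq.~(\ref{Hsigma}). It remains to show that Eq.~(\ref{zero}) forces this form of $S$ and $U$. Diagonal states suffice.

\emph{A necessary condition.} Given a strictly positive probability vector $x$, choose the energies
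\[
E_i=\frac{g'(x_i)-\nu}{\phi'(x_i)},
\]
with $\nu$ fixed by $U(x)=0$. Then $\partial_iU=[g'(x_i)-\nu]/\sum_j\phi(x_j)$ and $\partial_iS=G'g'(x_i)$ at $x$. Off-diagonal variations change neither $U$ nor $S$ at first order. Hence $\tau=\mathrm{diag}(x)$ is thermal, with $1/T=G'\sum_j\phi(x_j)>0$.

Partition the levels into blocks. Let $y$ be a strictly positive probability vector proportional to $x$ on each block, and let $\mathcal V$ be the space of vectors that sum to zero on each block. Consider the channel that measures the block and prepares the normalized restriction of $\tau$ to it. It preserves $\tau$ and maps $y+v$ to $y$ for all $v\in\mathcal V$. By Eq.~(\ref{zero}), $v=0$ maximizes $S(y+v)$ subject to $U(y+v)=U(y)$. By the Lagrange multiplier rule, the vectors
\begin{equation}
\xi_i=g'(y_i),\qquad\zeta_i=\phi'(y_i)\,[E_i-U(y)]
\label{dependent}
\end{equation}
are linearly dependent as functionals on $\mathcal V$. We use this for two partitions. Unlisted blocks are singletons, and $e_i$ denotes a coordinate vector.

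\emph{The block $\{1,2,3\}$.} Take any $x_1,x_2,x_3>0$ with sum below $1$, and complete $x$ with $x_4\ne x_5$. Let $y=x+t(e_4-e_5)$ with small $t\neq0$. Since $g'$ is injective, $(\partial_4-\partial_5)U\ne0$ at $x$, and so $U(y)\ne0$. On the block,
\[
\zeta_i=g'(x_i)-\nu-U(y)\phi'(x_i).
\]
The functions $1$, $g'$ and $\phi'$ are therefore linearly dependent at the points $x_1,x_2,x_3$. Fixing $x_1\ne x_2$ and varying $x_3$ gives
\begin{equation}
\phi'=c_1+c_2\,g'
\label{affine}
\end{equation}
on $(0,1-x_1-x_2)$. The constants agree on overlapping intervals, so letting $x_1,x_2\to0$ extends this to $(0,1)$.

\emph{The blocks $\{1,2\}$ and $\{3,4\}$.} Take $x_1,x_2>0$ with sum below $1$, and complete $x$ with $x_3\ne x_4$. For $0<\lambda<1$, let $y_1=\lambda x_1$ and $y_2=\lambda x_2$. Add the removed weight to level $5$ and leave the other entries unchanged. The functional $\xi$ is nonzero on $e_3-e_4$, so $\zeta$ is a multiple of $\xi$ on $\mathcal V$. In both cases below we find a continuous function $\ell$ with
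\begin{equation}
\ell(\lambda x_1)-\ell(x_1)=\ell(\lambda x_2)-\ell(x_2).
\label{cauchy}
\end{equation}
Comparing any two points with a small third point shows that $\ell(\lambda u)-\ell(u)$ is independent of $u\in(0,1)$. This difference is continuous and additive in $\ln\lambda$. Hence $\ell(u)$ is an affine function of $\ln u$.

Suppose first that $c_2=0$. Then $\phi$ is linear, and $\zeta_i=g'(x_i)$ up to an additive constant. The functionals $\xi$ and $\zeta$ agree on $e_3-e_4$, and therefore also on $e_1-e_2$. This is Eq.~(\ref{cauchy}) for $\ell=g'$. By strict concavity, $\Tr\,g(\rho)$ is an increasing affine function of the von Neumann entropy. This is the case $\alpha=1$.

Suppose next that $c_2\ne0$. By Eq.~(\ref{affine}), $E_i=1/c_2-c_3/\phi'(x_i)$ for a constant $c_3$, and $c_3\neq0$ because $U(x)=0$. Thus
\[
\zeta_i=\big[1/c_2-U(y)\big]\phi'(y_i)-c_3\,\phi'(y_i)/\phi'(x_i).
\]
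On $\mathcal V$ the first term is a multiple of $\xi$, by Eq.~(\ref{affine}). The vector $\phi'(y_i)/\phi'(x_i)$ is then also a multiple of $\xi$. It vanishes on $e_3-e_4$, so the multiple is zero and it vanishes on $e_1-e_2$ too. This is Eq.~(\ref{cauchy}) for $\ell=\ln\phi'$, and so $\phi'(u)\propto u^{\alpha-1}$.

Here $\alpha\ne1$, since $\phi'$ is not constant. The condition $\phi(0^+)=0$ forces $\alpha>0$ and $\phi(u)\propto u^\alpha$, so $U=U_\alpha$. By Eq.~(\ref{affine}) and strict concavity, $\Tr\,g(\rho)$ is an increasing affine function of $\Tr\rho^\alpha/(1-\alpha)$. Hence $S$ is a function of $S_\alpha$ with positive derivative, which completes the proof of Result 5.

\end{document}
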